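\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\pp}{{\mathbf P}}
\newcommand{\ps}{{\mathbf P}_\Sigma}
\newcommand{\ttt}{{\mathbf T}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Nondegenerate intersections in arbitrary toric varieties]
{The cohomology ring of nondegenerate intersections in arbitrary toric varieties}
\author{Claude}
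\date{Autonomous unpublished manuscript}

\begin{abstract}
Mavlyutov described the cohomology ring of a semiample nondegenerate hypersurface in a complete simplicial toric variety. We extend his theorem to any number of nondegenerate equations, of any degrees, in any toric variety. The zero set may be singular, reducible and noncompact. Its cohomology ring, with the Hodge--Deligne bigrading, is expressed through the Jacobian rings of the faces and finite complexes built from toric intersection numbers. The same data determine its complex homotopy type.
\end{abstract}

\maketitle

\tableofcontents

The cohomology of a subvariety of a toric variety draws on two sources: the fan, and the Hodge structures attached to the faces of the Newton polytopes. Mavlyutov \cite[Theorem~2.11]{m2} showed how they combine into a ring for a semiample nondegenerate hypersurface in a complete simplicial toric variety. Under these hypotheses the hypersurface is a compact orbifold, and Poincar\'e duality supplies the relations. Many natural varieties are left out. Among them are the ample Calabi--Yau hypersurfaces in nonsimplicial Fano toric varieties, the members of linear systems with base points, and the affine varieties defined by generic polynomials with prescribed monomials.

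In this paper we keep only nondegeneracy. For the zero set $X$ of any nondegenerate system in any toric variety we obtain a ring isomorphism
$$\gr^WH^*(X,\QQ)\cong\bigoplus_\Gamma\bA^\Gamma\otimes H_\Gamma .$$
Here $\Gamma$ runs over the faces of the Cayley polytope, and $H_\Gamma$ is a pure Hodge structure computed by a Jacobian ring. The space $\bA^\Gamma$ is the cohomology of a finite complex which does not depend on the coefficients of the equations. Every product is a sum of terms with one combinatorial factor and one factor computed by toric residues. The rings $H^*(X,\QQ)$ and $H^*(X,\CC)$ and the complex homotopy type of $X$ follow. This is Theorem~\ref{t:main}.

The description of cohomology by Jacobian rings goes back to Griffiths \cite{g}. It was carried over to tori by Batyrev \cite{b}, to ample toric hypersurfaces by Batyrev and Cox \cite{bc}, and to intersections of ample hypersurfaces and to semiample hypersurfaces by Mavlyutov \cite{m0,m1,m2}. In a general toric variety, the algorithm of Danilov and Khovanskii \cite{dk} gives alternating sums of Hodge--Deligne numbers; see also Hamm \cite{h}. Kim and Venkatesh \cite{kv} study the cohomology of nonsimplicial toric varieties themselves, and De Concini and Gaiffi \cite{dg} construct combinatorial models for complements of toric arrangements. We know of no earlier description of the ring in the present generality.

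Several ideas in the proof are borrowed. Pushing classes forward from strata and finding the relations by duality is the method of \cite{m2}. The reduction of a system to one equation is the Cayley trick \cite{dk,t,di,m0}. The passage to singular and open varieties uses the theory of Deligne \cite{d2,d3}, in the multiplicative form due to Morgan \cite{mo}, Navarro Aznar \cite{n}, and Cirici and Guill\'en \cite{cg}. To apply it we need two further things. One is a decomposition by faces which is respected by all toric maps, including those which forget equations. The other is a resolution of $X$ which uses only such maps, even along the base locus.

The paper is arranged as follows. Section~\ref{s:not} fixes the notation and introduces the compact orbifolds, called blocks, from which $X$ will be assembled. Section~\ref{s:face} studies the spaces $H_\Gamma$ and their products.

In Section~\ref{s:block} we decompose the cohomology of a block functorially, and in Section~\ref{s:res} we resolve $X$ by blocks. For semiample equations on a complete toric variety the resolution is written directly in terms of the given fan. In general it involves auxiliary fans. Section~\ref{s:main} contains the main theorem.

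Section~\ref{s:app} specializes the theorem to hypersurfaces and to quasismooth intersections of arbitrary degrees. It also shows that neither the rational coefficients nor the passage to $\gr^W$ can be avoided.

\section{Nondegenerate systems and blocks.}\label{s:not}

The following notation is fixed for the whole paper.\\
$M$ and $N$ are dual lattices, and $\ttt=\operatorname{Spec}\CC[M]$.\\
$\Sigma$ is any finite rational fan in $N_\RR$, with toric variety $\ps$.\\
$O_\tau$ is the orbit of a cone $\tau$, and $V(\tau)$ is its closure.\\
$e_\rho$ and $D_\rho$ are the primitive generator and the divisor of a ray $\rho$.\\
$f_1,\dots,f_r\in\CC[M]$ are nonzero, with Newton polytopes $\Delta_1,\dots,\Delta_r$.\\
$\Delta_j^w$ is the face of $\Delta_j$ on which $w\in N_\RR$ is minimal.\\
Cohomology is rational unless stated otherwise, and the Tate twists in Gysin maps and pairings are omitted.

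\medskip
A {\it face} is a family $\Gamma=(\Gamma_j)_{j\in J}=(\Delta^w_j)_{j\in J}$, where $w\in N_\RR$ and $J=J(\Gamma)$ is a subset of $\{1,\dots,r\}$, possibly empty. We write $\Gamma|_I$ for the subfamily indexed by $I\subset J$. Let $M_\Gamma\subset M$ be the saturated lattice parallel to $\sum\Gamma_j$, and put
$$k(\Gamma)=\operatorname{rank}M_\Gamma,\qquad\delta(\Gamma)=k(\Gamma)-|J(\Gamma)|.$$
Let $\pp_\Gamma$ be the projective toric variety of $\sum\Gamma_j$, with torus $\ttt_\Gamma=\operatorname{Spec}\CC[M_\Gamma]$. For $\Gamma=(\Delta_j)_{j\in J}$ we call this variety $\pp_J$. Its orbits are the $\ttt_\Gamma$ with $J(\Gamma)=J$, and it maps naturally to $\pp_I$ for $I\subset J$.

For $j\in J$ the polytope $\Delta_j$ defines a line bundle on $\pp_J$, with first Chern class $\ell_j$, of which $f_j$ is a section. On $\ttt_\Gamma$ this section is, up to a monomial, the sum $f_j^\Gamma$ of the terms of $f_j$ with exponents in $\Gamma_j$.

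\begin{defn}
The system $f_1,\dots,f_r$ is {\it nondegenerate} if, for every face $\Gamma$, the equations $f^\Gamma_j=0$, $j\in J(\Gamma)$, define a smooth subscheme $Z_\Gamma\subset\ttt_\Gamma$ which is empty or of pure dimension $\delta(\Gamma)$. Given such a system, choose integers $b_{j\rho}$ for which the Weil divisors $\operatorname{div}f_j+\sum_\rho b_{j\rho}D_\rho$ on $\ps$ are effective, and let $X_j$ be their supports. We call $X=X_1\cap\dots\cap X_r$ a {\it nondegenerate intersection}.
\end{defn}

Generic polynomials with prescribed monomials are nondegenerate \cite{kh}. The divisors need not be $\QQ$-Cartier, and $X$ need not have codimension $r$.

For $\tau\in\Sigma$, let $\Delta_j^\tau$ be the set of $m\in\Delta_j$ with $\langle m,e_\rho\rangle=-b_{j\rho}$ for all rays $\rho$ of $\tau$. Put
$$J(\tau)=\{j:\Delta_j^\tau\ne\emptyset\},\qquad\Gamma(\tau)=(\Delta^\tau_j)_{j\in J(\tau)}.$$
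If $j\in J(\tau)$, then $\Delta_j^\tau=\Delta_j^w$ for all $w$ in the relative interior of $\tau$. So $\Gamma(\tau)$ is a face. Also $J(\tau')\subset J(\tau)$ when $\tau\subset\tau'$.

\begin{lem}\label{l:orb}
The set $X\cap O_\tau$ is the preimage of $Z_{\Gamma(\tau)}$ under $O_\tau\to\ttt_{\Gamma(\tau)}$.
\end{lem}

\begin{proof}
If $m\in\Delta_j^\tau\cap M$, then $x^{-m}f_j$ is an equation of $X_j$ on the affine chart of $\tau$, and its restriction to $O_\tau$ is $x^{-m}f_j^{\Gamma(\tau)}$. It remains to see that $O_\tau\subset X_j$ for $j\notin J(\tau)$. If $X_j$ misses a point of $O_\tau$, then $\sum b_{j\rho}D_\rho$ is Cartier there, and so equals some $\operatorname{div}x^{-m}$ on the chart. The regular function $x^{-m}f_j$ is not identically zero on $O_\tau$, so it has an exponent in $\tau^\perp$. Hence $j\in J(\tau)$.
\end{proof}

We say that $X$ is {\it semiample} if $J(\tau)=\{1,\dots,r\}$ for all $\tau$. For $r=1$ and complete $\Sigma$ these are the semiample nondegenerate hypersurfaces of \cite{m2}.

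\begin{defn}
A {\it block} consists of a complete simplicial toric variety $Q$ whose torus is a quotient of $\ttt$, a subset $K\subset\{1,\dots,r\}$, and a $\ttt$-equivariant morphism $Q\to\pp_K$. For $J\subset K$, let $\pi_J:Q\to\pp_J$ be the induced map, and let $Y_J\subset Q$ be the zero scheme of the sections $f_j$, $j\in J$. We put $Y=Y_K$. A {\it morphism of blocks} $(Q',K')\to(Q,K)$, where $K\subset K'$, is a $\ttt$-equivariant morphism $Q'\to Q$ over $\pp_K$.
\end{defn}

A morphism of blocks sends $Y'$ to $Y$. Every orbit closure in a block is a block with the same $K$.

Each orbit of $Q$ maps smoothly onto an orbit of $\pp_J$. By nondegeneracy, the $f_j$, $j\in J$, are part of a coordinate system along the orbit near any point of $Y_J$. Therefore $Y_J$ is a compact orbifold transversal to all orbits. Its cohomology is pure and satisfies Poincar\'e duality. For $j\in J$, the Gysin map
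$$g_j:H^*(Y_J)\to H^{*+2}(Y_{J\setminus j})$$
is the cup product with the class of the Cartier divisor $f_j=0$, taken in cohomology with supports. Hence it commutes with pull-backs. The same holds for compactly supported cohomology of open subsets and proper pull-backs.

For a smooth variety $Z$, put $G(Z)=\bigoplus_n\gr^W_nH^n_c(Z)$. If $Z$ is the intersection of $Y$ with the dense orbit of a block, then
\begin{equation}\label{e:G}
G(Z)=\{\beta\in H^*(Y):\ \beta|_{Y\cap D_\rho}=0\text{ for all rays }\rho\text{ of }Q\}.
\end{equation}
This follows from the exact sequence of the pair $(Y,Y\setminus Z)$. Indeed, $H^n(Y\setminus Z)$ has weights at most $n$, and its weight $n$ quotient injects into $\bigoplus_\rho H^n(Y\cap D_\rho)$ \cite[8.2.4, 8.2.5]{d3}.

\section{The Hodge structures of the faces.}\label{s:face}

Here we describe the part of the answer which depends on the coefficients. For $j\in J(\Gamma)$, let $Z_{\Gamma,j}\subset\ttt_\Gamma$ be the smooth variety defined by all the equations of $Z_\Gamma$ except the $j$-th.

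\begin{defn}
The Hodge structure $H_\Gamma$ is the common kernel of the Gysin maps $g_j:G(Z_\Gamma)\to G(Z_{\Gamma,j})$, $j\in J(\Gamma)$. In particular, $H_\emptyset=\QQ$.
\end{defn}

Let $J=J(\Gamma)$, and consider the Cayley cone
$$\Bigl\{(m,a)\in M_\RR\times\RR^J_{\ge0}:\ m\in\sum a_j\Gamma_j\Bigr\}.$$
The monomials $x^mt^a$ of its lattice points span a ring $S_\Gamma$, graded by $|a|=\sum a_j$. Those in the relative interior span an ideal $S^\circ_\Gamma$. Put $f_\Gamma=\sum t_jf_j^\Gamma$. As in \cite{b,bc}, let $R_1(f_\Gamma)$ be the image of $S_\Gamma^\circ$ in the quotient of $S_\Gamma$ by the logarithmic derivatives of $f_\Gamma$. We write $\omega$ for the invariant volume form of a torus.

The case of one equation is known.

\begin{thm}\label{t:hyp} \cite{dk,m1}
Let $|J(\Gamma)|=1$ and $k=k(\Gamma)\ge1$. Let $Y$ be the closure of $Z_\Gamma$ in a projective toric desingularization of $\pp_\Gamma$. Then $H_\Gamma\subset H^{k-1}(Y)$. For $g\in S^\circ_\Gamma$ of degree $q+1$, the residue of $q!\,g\omega/f_\Gamma^{q+1}$ lies in $F^{k-1-q}H^{k-1}(Y,\CC)$, and its component of type $(k-1-q,q)$ defines an isomorphism
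$$R_1(f_\Gamma)_{q+1}\cong H_\Gamma^{k-1-q,q}.$$
If $\deg g+\deg g'=k+1$, the intersection number of the classes of $g$ and $g'$ is the toric residue \cite{c} of $gg'$ times a nonzero constant depending only on $k$ and $q$.
\end{thm}

The first assertion is the Lefschetz theorem of \cite[\S3]{dk}. The others are proved in \cite[Theorem~3.5 and Section~4, especially Theorem~4.4]{m1} for the orthogonal complement in $H^{k-1}(Y)$ of the Gysin images of the boundary divisors. By \eqref{e:G}, this complement is the middle part of $G(Z_\Gamma)$. It equals $H_\Gamma$ for $k\ge2$, because $H_c^{k+1}(\ttt_\Gamma)$ has weight $2$. For $k=1$, the space $H_\Gamma$ consists of the functions on $Z_\Gamma$ with sum zero, and the isomorphism is Lagrange interpolation.

\begin{pr}\label{p:cay}
Let $\Gamma$ be a nonempty face, and put $k=k(\Gamma)$, $s=|J(\Gamma)|$ and $\delta=k-s$.

{\rm(i)} The space $H_\Gamma$ lies in degree $\delta$, and the intersection pairing on it is nondegenerate.

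{\rm(ii)} There are isomorphisms $R_1(f_\Gamma)_{q+s}\cong H_\Gamma^{\delta-q,q}$. They take the pairing to the toric residue of the product, times a nonzero constant depending only on $k,s,q$.

{\rm(iii)} For $x^mt^a\in S^\circ_\Gamma$ of degree $q+s$, the image of its class in $H^\delta(Z_\Gamma,\CC)$ is congruent modulo $F^{\delta-q+1}$ to the iterated residue of
\begin{equation}\label{e:form}
x^m\omega\prod_{j\in J(\Gamma)}\frac{(a_j-1)!}{(f_j^\Gamma)^{a_j}}.
\end{equation}
\end{pr}

\begin{proof}
We may assume $s\ge2$. Take a projective toric desingularization $Q$ of $\pp_\Gamma$, regarded as a block with $K=J(\Gamma)$. Let $p:\tilde Q\to Q$ be the projective bundle with fibre coordinates $t_j$, and let $\tilde Y\subset\tilde Q$ be the hypersurface $\sum t_jf_j=0$. It is nondegenerate: at a singular point of its intersection with an orbit, the $f_j$ with $t_j\ne0$ would vanish and have dependent differentials along the orbit. Its Newton polytope has dimension $k+s-1=\dim\tilde Q$, and its ring is $S_\Gamma$. Let $\tilde H\subset H^{k+s-2}(\tilde Y)$ be the space described by Theorem~\ref{t:hyp}.

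Define $\Phi:H^*(Y)\to H^{*+2s-2}(\tilde Y)$ as the pull-back to $p^{-1}(Y)$ followed by the push-forward. On a fibre of $p$, the normal bundle of $p^{-1}(Y)$ in $\tilde Y$ is the kernel of $\mathcal O^s\to\mathcal O(1)$. Hence
\begin{equation}\label{e:phi}
\int_{\tilde Y}\Phi\alpha\cdot\Phi\beta=(-1)^{s-1}\int_Y\alpha\beta,
\end{equation}
and $\Phi$ is injective. Under the Thom isomorphisms, $\Phi$ is the pull-back
$$H^*(Q,Q\setminus Y)\to H^*(\tilde Q,\tilde Q\setminus\tilde Y).$$
Since $\tilde Q\setminus\tilde Y\to Q\setminus Y$ is a bundle of affine spaces, the image of $\Phi$ contains all residues of classes on $\tilde Q\setminus\tilde Y$. In particular, it contains $\tilde H$.

The restriction of $\Phi\alpha$ to $\tilde Y\cap p^{-1}(D_\rho)$ is the image of $\alpha|_{Y\cap D_\rho}$ under the analogous map for $D_\rho$. Its restriction to $t_j=0$ is the image of $g_j\alpha$ under the analogous map for the equations $J(\Gamma)\setminus j$. These maps are injective for the same reason as $\Phi$. Also, the push-forward of $\Phi\alpha$ to $\tilde Q$ vanishes when $g_j\alpha=0$. By \eqref{e:G} we get $\Phi(H_\Gamma)=\tilde H$. This proves (ii) and the first part of (i). The classes in $H_\Gamma$ are killed by an ample divisor supported on the boundary. They are therefore primitive, and the Hodge--Riemann relations give the rest of (i).

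For (iii), consider on $\tilde Q\setminus\tilde Y$ the form
$$\eta=(|a|-1)!\,\frac{x^m\prod t_j^{a_j-1}}{f_\Gamma^{|a|}}\;\omega\wedge\sum_j(-1)^{j-1}t_j\,dt_1\cdots\widehat{dt_j}\cdots dt_s ,$$
where $J(\Gamma)$ is numbered $1,\dots,s$. Its residue is $\Phi\beta$ with $\beta\in F^{\delta-q}$, and the class of $x^mt^a$ is the $(\delta-q,q)$ component of $\beta$. Up to a universal constant, the integral of $\beta$ over a cycle in $Z_\Gamma$ is the integral of $\eta$ over a lift of the boundary of the tube $\{|f^\Gamma_j|\le\varepsilon\}$ around that cycle. As a lift we take the points with
$$t_j=\lambda_j\overline{f^\Gamma_j}/\varepsilon^2,\qquad\lambda_j\ge0,\qquad\sum\lambda_j=1,\qquad\lambda_j=0\text{ if }|f_j^\Gamma|<\varepsilon.$$
On it $f_\Gamma=1$. The form $\eta$ vanishes on the pieces where some $t_j$ is identically zero. On the remaining piece $|f^\Gamma_j|=\varepsilon$ and $t_j=\lambda_j/f^\Gamma_j$ for all $j$. Dirichlet's integral over $\lambda$ then turns $\eta$ into \eqref{e:form}. We absorb the universal constant in the isomorphism of (ii).
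\end{proof}

Faces $\Gamma_1,\dots,\Gamma_n$ are {\it compatible} if they are restrictions of one face. There is then a unique such face $\Gamma=\bigvee\Gamma_i$ with $J(\Gamma)=\bigcup J(\Gamma_i)$. The lattices $M_{\Gamma_i}$ generate a subgroup of finite index in $M_\Gamma$, so the map $Z_\Gamma\to\prod Z_{\Gamma_i}$ is finite. For $\alpha_i\in H_{\Gamma_i}$ we can therefore pull $\alpha_1\times\dots\times\alpha_n$ back to $G(Z_\Gamma)$ and set
$$\langle\alpha_1,\dots,\alpha_n\rangle=\int_{Z_\Gamma}\alpha_1\cdots\alpha_n.$$
For incompatible faces the bracket is zero by definition. For $n=2$ and $\Gamma_1=\Gamma_2$ it is the intersection pairing. The next result reduces triple brackets to pairings.

\begin{pr}\label{p:br}
{\rm(i)} The bracket vanishes if some index $j$ belongs to exactly one of the sets $J_i=J(\Gamma_i)$.

{\rm(ii)} Suppose that the bracket for $\Gamma_1,\Gamma_2,\Gamma_3$ is not identically zero. Put $\Gamma=\bigvee\Gamma_i$ and
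$$E=J_1\cap J_2\cap J_3,\quad I_1=J_2\cap J_3,\quad I_2=J_1\cap J_3,\quad I_3=J_1\cap J_2.$$
Then $Z_{\Gamma|_E}$ is finite, and $Z_\Gamma$ has an \'etale covering of some degree $\nu$ of the form
$$\coprod_{z\in Z_{\Gamma|_E}}Z_{1,z}\times Z_{2,z}\times Z_{3,z}.$$
Here $Z_{i,z}$ is defined in a torus by the nondegenerate system $f_j^\Gamma(z,\cdot)$, $j\in I_i\setminus E$. Let $H_{i,z}$ be the Hodge structure of the largest face of this system. Then $\alpha_1$ pulls back to classes $\alpha_{1,z}\in H_{2,z}\otimes H_{3,z}$, and similarly for $\alpha_2$ and $\alpha_3$. Consequently
$$\langle\alpha_1,\alpha_2,\alpha_3\rangle=\frac1\nu\sum_z\int\alpha_{1,z}\,\alpha_{2,z}\,\alpha_{3,z},$$
where each integral is the K\"unneth contraction by the pairings on the three spaces $H_{i,z}$.
\end{pr}

\begin{proof}
(i) Suppose that $j$ lies only in $J_1$. Then $g_j(\alpha_1\cdots\alpha_n)\in G(Z_{\Gamma,j})$ is the pull-back of $g_j\alpha_1\times\alpha_2\times\dots\times\alpha_n=0$, and $g_j$ preserves integrals.

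(ii) Write $J=J(\Gamma)$ and $\delta(I)=\delta(\Gamma|_I)$. The function $\delta$ is submodular. It is nonnegative because $Z_\Gamma\neq\emptyset$. By (i) we have $J=J_2\cup J_3$ and $J_1=I_2\cup I_3$, whence
$$\delta(J_2)+\delta(J_3)\ge\delta(J)+\delta(I_1),\qquad
\delta(I_2)+\delta(I_3)\ge\delta(J_1)+\delta(E).$$
For reasons of degree, $\sum\delta(J_i)=2\delta(J)$. Adding the cyclic permutations of each inequality gives
$$\sum\delta(I_i)\le\delta(J),\qquad 2\sum\delta(I_i)\ge2\delta(J)+3\delta(E).$$
Thus $\delta(E)=0$ and $\sum\delta(I_i)=\delta(J)$.

Divide the $f_j^\Gamma$ by monomials so that each has a constant term, and choose a splitting $M_\Gamma=M_{\Gamma|_E}\oplus M'$. The images of the three lattices $M_{\Gamma|_{I_i}}$ span $M'_\QQ$, and by the last equalities they give a direct sum decomposition of it. Let $M_i'$ be the projections of $M'$ to the summands, and let $\nu$ be the index of $M'$ in $\bigoplus M_i'$. The corresponding isogeny of tori gives the covering.

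To see that the specialized systems are nondegenerate, take $w$ vanishing on $M_{\Gamma|_E}$ and apply nondegeneracy to the faces which $w$ cuts out of $\Gamma|_{E\cup I}$. The case $|I|=1$ also shows that their Newton polytopes are the projections of the original ones. Finally, the map from the $z$-th product to $Z_{\Gamma_1}$ factors through a finite map from $Z_{2,z}\times Z_{3,z}$. Gysin maps commute with pull-backs, so $\alpha_{1,z}\in H_{2,z}\otimes H_{3,z}$.
\end{proof}

\begin{rem}\label{r:alg}
The classes $\alpha_{i,z}$ are found algebraically. Represent a class $\alpha_1$ of pure Hodge type by forms \eqref{e:form}, and take the residue at $z$ in the variables of $\ttt_{\Gamma|_E}$. This applies a differential operator of order at most $\sum_{j\in E}(a_j-1)$ to the remaining factors. Each logarithmic derivative raises the total pole order by at most one and keeps the exponents interior to the projected Cayley cone. After separating variables we obtain a sum of products of forms \eqref{e:form} for $Z_{2,z}$ and $Z_{3,z}$. By Proposition~\ref{p:cay}(i), $H_{2,z}\otimes H_{3,z}$ injects into ordinary cohomology. So the terms of total pole order $|a|-|E|$ represent $\alpha_{1,z}$. Every triple bracket is thus a finite linear combination of products of toric residues.
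\end{rem}

Call $(\Gamma_1,\Gamma_2,\Gamma_3)$ {\it admissible} if its bracket is not identically zero. For such a triple define $m_{\Gamma_3}:H_{\Gamma_1}\otimes H_{\Gamma_2}\to H_{\Gamma_3}$ by
\begin{equation}\label{e:m}
\langle m_{\Gamma_3}(\alpha_1,\alpha_2),\alpha_3\rangle=\langle\alpha_1,\alpha_2,\alpha_3\rangle.
\end{equation}
From now on, sums over faces include only those with $H_\Gamma\ne0$.

\section{A functorial decomposition for blocks.}\label{s:block}

The combinatorial factors for a block are modelled on \cite[Definition~2.10]{m2}.

\begin{defn}\label{d:A}
Let $(Q,K)$ be a block and $\Gamma$ a face with $J=J(\Gamma)\subset K$. Put $Q_\Gamma=\pi_J^{-1}(\pp_\Gamma)$. Let $U^\Gamma\subset H^*(Q)$ be the ideal generated by the classes of the orbit closures $V(\gamma)\subset Q_\Gamma$. With $h=\sum_{j\in J}\ell_j$ and $\vol\Gamma=\int_{\pp_\Gamma}h^{k(\Gamma)}$, set
$$\deg_\Gamma(u)=\frac1{\vol\Gamma}\int_Qu\,h^{k(\Gamma)}\prod_{j\in K\setminus J}\ell_j,$$
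$$A^\Gamma(Q)=U^\Gamma/\{u\in U^\Gamma:\ \deg_\Gamma(uv)=0\text{ for all }v\in U^\Gamma\}.$$
If $J(\Gamma)\not\subset K$, set $A^\Gamma(Q)=0$. Elements of degree $2e$ have Hodge type $(e,e)$.
\end{defn}

To map $A^\Gamma(Q)\otimes H_\Gamma$ to $H^*(Y)$ functorially, we use equivariant cohomology with supports. The ring $H^*_\ttt(Q)$ is the Stanley--Reisner ring of the fan, with polynomial variables added for the subgroup acting trivially. It surjects onto the equivariant cohomology of each invariant open subset. Hence, for closed invariant $C\subset Q$, the group $H^*_\ttt(Q,Q\setminus C)$ is the ideal generated by the $[V(\gamma)]$ with $V(\gamma)\subset C$. In particular, $\tilde U^\Gamma=H_\ttt^*(Q,Q\setminus Q_\Gamma)$ surjects onto $U^\Gamma$.

Let $u\in\tilde U^\Gamma$ and $\alpha\in H_\Gamma$. Lift $\alpha$ to $H_c^*(Z_\Gamma)$, extend it by zero to the zero set of the $f_j$, $j\in J$, in $\pp_\Gamma$, and pull it back to a class $\pi_J^*\alpha$ on $Y\cap Q_\Gamma$. The element $u$ restricts to a class on $Y$ with supports in $Y\cap Q_\Gamma$. We denote the image of their product in $H^*(Y)$ by $[u,\alpha]$. By transversality,
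\begin{equation}\label{e:gen}
\bigl[v\cdot[V(\gamma)],\alpha\bigr]=\iota_*(v\cdot\pi_J^*\alpha),\qquad\iota:Y\cap V(\gamma)\hookrightarrow Y.
\end{equation}
Since $H^*(Y\cap V(\gamma))$ is pure, this shows that $[u,\alpha]$ is independent of the lift and respects Hodge structures.

For a morphism of blocks $\varphi:Q'\to Q$ we have $\varphi^{-1}(Q_\Gamma)=Q'_\Gamma$. This and \eqref{e:gen} give
\begin{equation}\label{e:fun}
\varphi^*[u,\alpha]=[\varphi^*u,\alpha],\qquad\iota_*[u,\alpha]=[\iota_*u,\alpha],
\end{equation}
where $\iota$ is the inclusion of any orbit closure.

\begin{lem}\label{l:int}
For $u_i\in\tilde U^{\Gamma_i}$ and $\alpha_i\in H_{\Gamma_i}$,
$$\int_Y[u_1,\alpha_1]\cdots[u_n,\alpha_n]=\deg_{\bigvee\Gamma_i}(u_1\cdots u_n)\,\langle\alpha_1,\dots,\alpha_n\rangle,$$
where the right side is zero for incompatible faces.
\end{lem}

\begin{proof}
Let $J=\bigcup J(\Gamma_i)$. The integrand is the product of $u_1\cdots u_n$, which has supports in $\bigcap Q_{\Gamma_i}$, with the pull-backs of the $\alpha_i$. By linearity we may replace $u_1\cdots u_n$ by $v\cdot[V(\gamma)]$ with $V(\gamma)\subset\bigcap Q_{\Gamma_i}$. The left side becomes $\int_{Y\cap V(\gamma)}v\prod\pi_{J(\Gamma_i)}^*\alpha_i$. Let $\pi_J(V(\gamma))=\pp_\Gamma$.

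Suppose that $\Gamma|_{J(\Gamma_i)}\ne\Gamma_i$ for some $i$. Then $V(\gamma)$ maps to the boundary of $\pp_{\Gamma_i}$, where $\alpha_i$ vanishes. The right side is zero too. Indeed, if the faces are compatible, then $\pp_\Gamma$ is a proper subvariety of $\pp_{\bigvee\Gamma_i}$, so the power of $h$ in Definition~\ref{d:A} vanishes on $V(\gamma)$.

Otherwise $\Gamma=\bigvee\Gamma_i$. Let $Q'$ be a projective toric desingularization of $\pp_\Gamma$, regarded as a block with equations $J$. A toric modification of $V(\gamma)$ changes neither side, so we may assume that $V(\gamma)$ maps to $Q'$. The class $\alpha_1\cdots\alpha_n\in G(Z_\Gamma)\subset H^*(Y')$ is killed by all boundary divisors, and hence by all classes of positive degree from $Q'$. Its push-forward to $Q'$ is therefore $\langle\alpha_1,\dots,\alpha_n\rangle$ times the point class $h^{k(\Gamma)}/\vol\Gamma$. Now push forward from $Y\cap V(\gamma)$ to $V(\gamma)$. Gysin maps commute with pull-backs, and each $j\in K\setminus J$ contributes a factor $\ell_j$. This gives the formula.
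\end{proof}

\begin{pr}\label{p:block}
For every block, the classes $[u,\alpha]$ define an isomorphism of Hodge structures
$$\bigoplus_\Gamma A^\Gamma(Q)\otimes H_\Gamma\cong H^*(Y).$$
Pull-backs by morphisms of blocks and push-forwards from orbit closures act on the first factors only, through the corresponding maps of toric cohomology. The product is
\begin{equation}\label{e:prod}
(u_1\otimes\alpha_1)(u_2\otimes\alpha_2)=\sum_{\Gamma_3}\mu_{\Gamma_3}(u_1,u_2)\otimes m_{\Gamma_3}(\alpha_1,\alpha_2).
\end{equation}
The sum is over admissible triples, and $\mu_{\Gamma_3}(u_1,u_2)\in A^{\Gamma_3}(Q)$ is the unique element such that
\begin{equation}\label{e:mu}
\deg_{\Gamma_3}\bigl(\mu_{\Gamma_3}(u_1,u_2)\,u_3\bigr)=\deg_{\Gamma_1\vee\Gamma_2\vee\Gamma_3}(u_1u_2u_3)\quad\text{for all }u_3\in U^{\Gamma_3}.
\end{equation}
\end{pr}

\begin{proof}
We show by induction on $\dim Q+|K|$ that the classes $[u,\alpha]$ span $H^*(Y)$. Let $\beta$ be orthogonal to all of them. By induction and \eqref{e:fun}, $\beta$ is orthogonal to all push-forwards from the divisors $Y\cap D_\rho$ and to all restrictions from the $Y_{K\setminus j}$. By Poincar\'e duality, $\beta$ vanishes on every $Y\cap D_\rho$, and $g_j\beta=0$ for every $j\in K$.

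Let $\pi_K(Q)=\pp_\Gamma$. Since $M_\Gamma$ is saturated, the dense orbit of $Q$ is $\ttt_\Gamma\times(\CC^*)^e$ for some $e$. The space $G((\CC^*)^e)$ is spanned by the class of a point. Applying \eqref{e:G} to $Y$ and to the $Y_{K\setminus j}$, we find that $\beta=\alpha\times[{\rm pt}]$ with $\alpha\in H_\Gamma$. For all $\alpha'\in H_\Gamma$,
$$\langle\alpha,\alpha'\rangle=\int_Y\beta\cdot[1,\alpha']=0.$$
So $\beta=0$ by Proposition~\ref{p:cay}(i), which completes the induction.

The kernel of the surjection $\bigoplus\tilde U^\Gamma\otimes H_\Gamma\to H^*(Y)$ is the radical of the induced intersection form. Two distinct faces are incompatible or have different index sets. By Lemma~\ref{l:int} and Proposition~\ref{p:br}(i), their summands are orthogonal. On a single summand the form is the tensor product of $\deg_\Gamma(uv)$ with the nondegenerate pairing on $H_\Gamma$. This proves the isomorphism, and \eqref{e:fun} gives its functoriality.

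Finally, apply Lemma~\ref{l:int} with $n=3$. For an admissible triple it shows that the right side of \eqref{e:mu} depends only on the classes of the $u_i$ in $A^{\Gamma_i}(Q)$. So $\mu_{\Gamma_3}$ is well defined. Both sides of \eqref{e:prod} then have the same pairing with every $u_3\otimes\alpha_3$.
\end{proof}

Since each $m_{\Gamma_3}$ is nonzero, the maps $\mu_{\Gamma_3}$ inherit two properties from the cup product: they commute with pull-backs, and they satisfy the projection formula.

\section{Resolutions by blocks.}\label{s:res}

We now assemble $X$ from blocks. An {\it open block} is a block together with a set $B$ of its rays. We put $Q^\circ=Q\setminus\bigcup_{\rho\in B}D_\rho$ and $Y^\circ=Y\cap Q^\circ$. Morphisms of open blocks are required to respect the open parts.

\begin{defn}
A {\it resolution} of $X$ consists of a finite simplicial complex $\cK$ with ordered vertices, an open block $Q_c$ for each nonempty simplex $c$, transitive morphisms $Q_c\to Q_{c'}$ for $c'\subset c$, and compatible proper morphisms $Y^\circ_c\to X$. We require every fibre of the map
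$$|Y^\circ_\bullet|=\Bigl(\coprod_cY_c^\circ\times|c|\Bigr)\Big/\!\sim\ \longrightarrow X$$
from the geometric realization to have the rational cohomology of a point.
\end{defn}

First let $X$ be semiample. Choose a complete fan $\bar\Sigma\supset\Sigma$ which refines the normal fans of the $\Delta_j$. To get one, intersect any completion of $\Sigma$ with these normal fans. Choose a lattice vector $e_\sigma$ in the relative interior of each nonzero $\sigma\in\bar\Sigma$. For $\tau\in\Sigma$, the vectors $e_\sigma$ with $\sigma\supsetneq\tau$ define a barycentric subdivision of the fan of $V(\tau)\subset\pp_{\bar\Sigma}$.

For a chain $c=(\tau_0\subsetneq\dots\subsetneq\tau_p)$ in $\Sigma$, let $Q_c$ be the orbit closure of the cone spanned by $e_{\tau_1},\dots,e_{\tau_p}$ in the subdivision for $\tau_0$. Take $K=\{1,\dots,r\}$, and let $B$ consist of the rays given by cones $\sigma\notin\Sigma$.

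\begin{pr}\label{p:flag}
For semiample $X$, the blocks $Q_c$ form a resolution indexed by the chains in $\Sigma$.
\end{pr}

\begin{proof}
Let $c'\subset c$ have least element $\tau_i$. Every $\sigma$ which occurs in the fan of $Q_c$ is comparable with $\tau_i$. The projection along $\tau_i$ kills $e_\sigma$ for $\sigma\subset\tau_i$ and sends the other $e_\sigma$ to the vectors of the same name. This defines $Q_c\to Q_{c'}$.

The orbits of $Q_c$ correspond to the chains in $\bar\Sigma$ which contain $c$ and start at $\tau_0$. Each maps onto the orbit of the largest cone of its chain. So $Q_c^\circ$ is the preimage of $\ps$, and $Y_c^\circ$ is the preimage of $X$. In particular, $Y_c^\circ\to X$ is proper.

Let $F_c$ be its fibre over $x\in X\cap O_\kappa$. Then $F_c$ is empty unless $\tau_p\subset\kappa$, and $F_{(\kappa)}$ is a point. For a chain $c$ of proper faces of $\kappa$ we have $F_{c\cup\kappa}=F_c$. Hence the fibre of the realization is a cone with vertex $F_{(\kappa)}$.
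\end{proof}

\begin{rem}\label{r:flag}
The usual presentation of toric cohomology makes this resolution explicit. The ring $H^*(Q_c)$ is generated by variables $x_\sigma$, for $\sigma\in\bar\Sigma$ with $\sigma\supsetneq\tau_0$. The relations are $x_\sigma x_{\sigma'}=0$ for incomparable cones, $x_\sigma=0$ for $\sigma$ incomparable with some $\tau_i$, and $\sum\langle m,e_\sigma\rangle x_\sigma=0$ for $m\in\tau_0^\perp$. Pull-backs send $x_\sigma$ to $x_\sigma$. For any $m_j\in\Delta_j^{\tau_0}$,
$$\ell_j=\sum_\sigma\Bigl(\langle m_j,e_\sigma\rangle-\min_{m\in\Delta_j}\langle m,e_\sigma\rangle\Bigr)x_\sigma.$$
The ideal $U^\Gamma$ is the whole ring if $\Delta_j^{\tau_p}\subset\Gamma_j$ for all $j\in J(\Gamma)$. Otherwise it is generated by the $x_\sigma$ such that $\Delta_j^{e_\sigma}\subset\Gamma_j$ for all $j\in J(\Gamma)$.
\end{rem}

When there is a base locus, the equations must be allowed to change from block to block.

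\begin{pr}\label{p:res}
Every nondegenerate intersection has a resolution by smooth blocks which depends only on $\Sigma$, the $\Delta_j$ and the $b_{j\rho}$. If $\Sigma$ is complete, all the sets $B$ can be taken empty.
\end{pr}

\begin{proof}
By descending induction on $\dim\tau$, choose for each $\tau\in\Sigma$ a smooth complete fan $\Sigma_\tau$ in $N_\RR/\operatorname{span}\tau$ with three properties.

(a) For each $\tau'\supset\tau$ in $\Sigma$, the image $\tau'/\tau$ is a union of cones of $\Sigma_\tau$, and the projection is a map of fans $\Sigma_\tau\to\Sigma_{\tau'}$.

(b) The map $O_\tau\to\ttt_{\Gamma(\tau)}$ extends to a morphism $\pp_{\Sigma_\tau}\to\pp_{J(\tau)}$.

(c) The subfan $\Sigma_\tau^\circ$ of cones lying in some $\tau'/\tau$ contains every cone whose rays it contains.

A smooth common refinement of finitely many subdivisions satisfies (a) and (b). Its barycentric subdivision also satisfies (c).

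The toric variety of $\Sigma_\tau^\circ$ is proper over $V(\tau)\subset\ps$. For $\varepsilon\in\Sigma^\circ_\tau$, the orbit $O_\varepsilon$ maps onto an orbit $O_\kappa$ of $\ps$. We call $\kappa$ the {\it carrier} of $\varepsilon$. The relative interior of $\varepsilon$ lies in that of $\kappa/\tau$. This has two consequences.

(1) If $\tau\subset\tau'\subset\kappa$, then $O_\varepsilon$ projects onto an orbit of $\pp_{\Sigma_{\tau'}}$ with the same carrier, compatibly with the maps to $O_\kappa$.

(2) The map from $O_\varepsilon$ to $\pp_{J(\kappa)}$ given by (b) is the composition $O_\varepsilon\to O_\kappa\to\ttt_{\Gamma(\kappa)}$. Indeed, $(\Delta_j^\tau)^w=\Delta_j^\kappa$ for $j\in J(\kappa)$ and $w$ interior to $\kappa$.

Let $\cP$ be the set of pairs $a=(\tau,\gamma)$ with $\gamma\in\Sigma_\tau^\circ$, and let $\kappa(a)$ be the carrier of $\gamma$. Put $Q_a=V(\gamma)\subset\pp_{\Sigma_\tau}$ and $K=J(\tau)$, and let $B$ be given by the rays outside $\Sigma_\tau^\circ$. By (c), $Q_a^\circ$ is proper over $\ps$. By (2) and Lemma~\ref{l:orb}, $Y_a^\circ$ maps to $X$.

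For $b=(\tau',\gamma')$, write $a\le b$ if $\tau\subset\tau'\subset\kappa(a)$ and the projection $\pp_{\Sigma_\tau}\to\pp_{\Sigma_{\tau'}}$ restricts to a morphism of blocks $Q_a\to Q_b$. By (1), this morphism respects the open parts and the maps to $\ps$, and $\kappa(b)\subset\kappa(a)$. It follows that $\le$ is a partial order. Let $\cK$ be its order complex, where a chain carries the block of its least element.

Fix $x\in X\cap O_\kappa$, and let $F_a\subset Y_a^\circ$ be the fibre over $x$. The fibre of the realization is $\hocolim_\cP F$, and we must show that it is acyclic. We use the standard properties of homotopy colimits \cite{bk}. Let $\cP_\kappa=\{a:\kappa(a)=\kappa\}$. By (2), it has the greatest element $(\kappa,0)$, whose fibre is a point. Thus
$$\hocolim_{b\in\cP}\ \hocolim_{a\in\cP_\kappa,\ a\le b}F_a\ \simeq\ \hocolim_{a\in\cP_\kappa}F_a$$
is contractible. It suffices to prove that, for each $b=(\tau',\gamma')$, the map
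\begin{equation}\label{e:kan}
\hocolim_{a\in\cP_\kappa,\ a\le b}F_a\longrightarrow F_b
\end{equation}
is an isomorphism in cohomology.

For $a$ as in \eqref{e:kan}, the image of $Q_a$ in $Q_b$ is an orbit closure $V(\varepsilon)$, and $\varepsilon$ has carrier $\kappa$ by (1). The pair $(\tau',\varepsilon)$ is the least element above $a$ with first component $\tau'$. So the pairs with first component $\tau'$ are homotopy cofinal, and we may restrict \eqref{e:kan} to them. All the maps $F_a\to F_b$ are then closed inclusions.

A point of $F_b$ lies in an orbit $O_\varepsilon$ with carrier $\kappa$. The fibre of \eqref{e:kan} over it is the order complex of the cones $\gamma$ with carrier $\kappa$ such that $\gamma'\subset\gamma\subset\varepsilon$. This is a cone with vertex $\varepsilon$. The Vietoris--Begle theorem completes the proof.
\end{proof}

\section{The cohomology ring of a nondegenerate intersection.}\label{s:main}

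It remains to define the complexes which appear in the answer. For an open block, introduce anticommuting symbols $\xi_\rho$, $\rho\in B$, of degree $1$ and type $(1,1)$. For a cone $\gamma$ with rays $\rho_1,\dots,\rho_n\in B$, put $\xi_\gamma=\xi_{\rho_1}\cdots\xi_{\rho_n}$. Products of symbols whose rays do not span a cone are zero. Set
$$\cA^\Gamma(Q^\circ)=\bigoplus_\gamma\xi_\gamma\,A^\Gamma(V(\gamma)),\qquad
d(\xi_\gamma u)=\sum_i(-1)^{i-1}\xi_{\gamma_i}\,D_{\rho_i}u.$$
The sum includes $\gamma=0$. The cone $\gamma_i$ is the facet of $\gamma$ which omits $\rho_i$. The element $D_{\rho_i}u$ is the push-forward of $u$ to $V(\gamma_i)$, times the rational multiplicity of $V(\gamma)$ in $D_{\rho_i}|_{V(\gamma_i)}$.

The products extend by
$$\mu_{\Gamma_3}(\xi_\gamma u,\xi_{\gamma'}u')=\xi_\gamma\xi_{\gamma'}\,\mu_{\Gamma_3}\bigl(u|_{V(\gamma+\gamma')},u'|_{V(\gamma+\gamma')}\bigr).$$
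A morphism $\varphi$ of open blocks acts by pull-back on the coefficients, and by $\varphi^*\xi_\rho=\sum c_{\rho\rho'}\xi_{\rho'}$, where $\varphi^*D_\rho=\sum c_{\rho\rho'}D_{\rho'}$.

\begin{defn}\label{d:C}
Given a resolution of $X$, let
$$C^\Gamma=\bigoplus_{c\in\cK}\cA^\Gamma(Q_c^\circ)[-\dim c]$$
be the total complex of $d$ and the simplicial coboundary, and let $\bA^\Gamma=H^*(C^\Gamma)$. We write $\bA^\Gamma_{n,e}$ for the part of degree $n$ and type $(e,e)$. The Alexander--Whitney formula extends $\mu_{\Gamma_3}$ to these complexes, and gives maps $\mu_{\Gamma_3}:\bA^{\Gamma_1}\otimes\bA^{\Gamma_2}\to\bA^{\Gamma_3}$.

Let $\Omega(c)$ be the algebra of rational polynomial forms on the simplex $|c|$. Define $\Omega^\Gamma$ as the complex of families $\eta_c\in\Omega(c)\otimes\cA^\Gamma(Q_c^\circ)$ such that, for $c'\subset c$, the restriction of $\eta_c$ to $|c'|$ is the pull-back of $\eta_{c'}$. The maps $\mu_{\Gamma_3}$ act on these families simplex by simplex.
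\end{defn}

The complexes $C^\Gamma$ are finite dimensional. They and their products are computed from intersection numbers on simplicial toric varieties, without reference to the coefficients of the $f_j$. We can now state the main theorem.

\begin{thm}\label{t:main}
Let $X$ be a nondegenerate intersection in an arbitrary toric variety $\ps$. Choose any resolution, for instance that of Proposition~\ref{p:res} or, for semiample $X$, that of Proposition~\ref{p:flag}.

{\rm(i)} There is an isomorphism of graded rings and of rational Hodge structures
$$\gr^WH^*(X,\QQ)\cong\bigoplus_\Gamma\bA^\Gamma\otimes H_\Gamma.$$
For $a_i\in\bA^{\Gamma_i}$ and $\alpha_i\in H_{\Gamma_i}$, the product on the right is the sum over admissible triples
$$(a_1\otimes\alpha_1)(a_2\otimes\alpha_2)=(-1)^{\delta(\Gamma_1)\deg a_2}\sum_{\Gamma_3}\mu_{\Gamma_3}(a_1,a_2)\otimes m_{\Gamma_3}(\alpha_1,\alpha_2),$$
with $\mu_{\Gamma_3}$ induced by \eqref{e:mu} and $m_{\Gamma_3}$ given by \eqref{e:m}.

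{\rm(ii)} The graded ring $H^*(X,\QQ)$ is isomorphic to this ring. Over $\CC$ there is a ring isomorphism which respects Deligne's bigrading $I^{p,q}$, and
$$I^{p,q}H^n(X,\CC)\cong\bigoplus_\Gamma\bA^\Gamma_{n-\delta(\Gamma),\,e}\otimes R_1(f_\Gamma)_{q-e+|J(\Gamma)|},\qquad e=\frac{p+q-\delta(\Gamma)}2.$$

{\rm(iii)} With the same product rule, $\bigoplus_\Gamma\Omega^\Gamma\otimes H_\Gamma\otimes\CC$ is a commutative differential graded algebra quasi-isomorphic to Sullivan's algebra $A_{PL}(X)\otimes\CC$.
\end{thm}

\begin{proof}
We use three facts on mixed Hodge diagrams, that is, mixed Hodge complexes of commutative differential graded algebras. A convenient summary is \cite[Section~2]{cc}.

(H1) The complement $\iota:Y^\circ\hookrightarrow Y$ of a normal crossing divisor in a smooth complete variety has a functorial mixed Hodge diagram. Its rational part is a model of $A_{PL}(Y^\circ)$. The $E_1$ term of its weight spectral sequence is, after renumbering, the Leray $E_2$ term $\bigoplus H^p(Y,R^q\iota_*\QQ)$ \cite[3.2]{d2}, \cite[\S8]{n}. The construction applies to orbifolds if one uses the invariant logarithmic forms on uniformizing charts \cite[\S1]{s}. These forms pull back under morphisms of blocks, which lift to charts after extracting roots of the toric coordinates. The resolution of Proposition~\ref{p:res} needs only the smooth case.

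(H2) The Thom--Whitney totalization of a finite semicosimplicial mixed Hodge diagram is a mixed Hodge diagram equivalent to Deligne's total complex. Its $E_1$ term is the Thom--Whitney totalization of the $E_1$ terms. Integration over simplices identifies the cohomology ring of a Thom--Whitney totalization with that of the total complex with the Alexander--Whitney product \cite[\S3 and 7.11]{n}.

(H3) A mixed Hodge diagram with $H^0=\QQ$ is quasi-isomorphic over $\CC$, as a differential graded algebra, to its $E_1$ term \cite[Theorem~3.23]{cg}.

For an open block, transversality gives
$$R^q\iota_*\QQ=\bigoplus_{\dim\gamma=q}\xi_\gamma\,\QQ_{Y\cap V(\gamma)},$$
where $\gamma$ has its rays in $B$. Here $\xi_\rho$ is the class of $d\log\phi/(2\pi\sqrt{-1}\,n)$, for a local equation $\phi$ of a Cartier multiple $nD_\rho$. The symbols $\xi_\rho$ therefore multiply and pull back by the rules above. The differential is the alternating sum of Gysin maps, up to a common change of sign of the $\xi_\rho$ \cite{mo}. So the $E_1$ term in (H1) is built from the spaces $H^*(Y\cap V(\gamma))$ by cup products, pull-backs and push-forwards from orbit closures. By Proposition~\ref{p:block}, it equals
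$$\bigoplus_\Gamma\cA^\Gamma(Q^\circ)\otimes H_\Gamma$$
as a differential graded algebra of Hodge structures, functorially in the open block.

The map $|Y_\bullet^\circ|\to X$ is proper with acyclic fibres, so it induces an isomorphism in rational cohomology. It comes from an augmented semisimplicial variety, so this is an isomorphism of mixed Hodge structures \cite[8.3]{d3}. By (H2), the totalization of the diagrams of the $Y^\circ_c$ is a mixed Hodge diagram which models $X$, and its $E_1$ term is $\bigoplus\Omega^\Gamma\otimes H_\Gamma$. Applying (H3) to each connected component of $X$ proves (iii).

The weight spectral sequence is multiplicative and degenerates at $E_2$ \cite[8.1.9]{d3}. Thus $\gr^WH^*(X)$ is the cohomology ring of $\bigoplus\Omega^\Gamma\otimes H_\Gamma$. Integration over simplices preserves the decomposition by faces and takes $\Omega^\Gamma$ to $C^\Gamma$. This proves (i).

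Deligne's bigrading is functorial and compatible with tensor products, and the cup product is a morphism of mixed Hodge structures. Hence the bigrading identifies the rings $H^*(X,\CC)$ and $\gr^WH^*(X,\CC)$. The formula in (ii) now follows from Proposition~\ref{p:cay}(ii). Finally, the multiplicative splittings of $W$ form a torsor under a unipotent algebraic group over $\QQ$, and such a torsor has a rational point.
\end{proof}

\section{Hypersurfaces and quasismooth intersections.}\label{s:app}

For one equation, the product rules of \cite{m2} keep their shape in every toric variety. The faces which occur are $\emptyset$ and faces of $\Delta=\Delta_1$ of positive dimension. Write $\ell=\ell_1$.

\begin{cor}\label{c:hyp}
Let $X$ be a nondegenerate hypersurface of any degree in any toric variety. Then
$$H^*(X,\CC)\cong\bA^\emptyset_\CC\oplus\bigoplus_{\dim\Gamma\ge1}\bA^\Gamma\otimes R_1(f_\Gamma),$$
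with the following products.

{\rm(a)} The space $\bA^\emptyset$ is a subring, and it acts on each $\bA^\Gamma$. Both operations are induced by multiplication in toric cohomology.

{\rm(b)} If $\dim\Gamma=k\ge2$, then $(a\otimes\alpha)(b\otimes\beta)=(-1)^{(k-1)\deg b}\langle\alpha,\beta\rangle\,a*b$, where $a*b\in\bA^\emptyset$ is induced by $(u,v)\mapsto\ell^{k-1}uv/\vol\Gamma$.

{\rm(c)} If $\dim\Gamma=1$, and $\alpha,\beta$ are regarded as functions on $Z_\Gamma$, then
$$(a\otimes\alpha)(b\otimes\beta)=\langle\alpha,\beta\rangle\,a*b+ab\otimes\Bigl(\alpha\beta-\frac{\langle\alpha,\beta\rangle}{\vol\Gamma}\Bigr).$$

{\rm(d)} The summands of distinct nonempty faces annihilate each other.
\end{cor}

\begin{proof}
Distinct nonempty faces are incompatible. By Proposition~\ref{p:br}, the only triples which can be admissible are $(\emptyset,\emptyset,\emptyset)$, the permutations of $(\Gamma,\Gamma,\emptyset)$, and $(\Gamma,\Gamma,\Gamma)$ for an edge $\Gamma$. In each case the stated operations satisfy \eqref{e:m} and \eqref{e:mu}.
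\end{proof}

If $\Sigma$ is complete and simplicial and $X$ is semiample, then $\ps$ alone is a resolution. The space $\bA^\emptyset$ is the ring $A_1(X)$ of \cite{m2}, and $\bA^\Gamma$ is $A_1^\sigma(X)$ for the normal cone $\sigma$ of $\Gamma$. Indeed, the generators of $U^\Gamma$ which are not used there map into the boundary of $\pp_\Gamma$, so they vanish in $A^\Gamma$. We recover \cite[Theorem~2.11]{m2}.

For ample hypersurfaces, such as the unresolved Calabi--Yau hypersurfaces of reflexive polytopes, the complexes become much smaller.

\begin{cor}\label{c:amp}
Let $X$ be an ample nondegenerate hypersurface in the toric variety $\ps$ of its Newton polytope $\Delta$. Let $\Gamma$ be a face of $\Delta$ with $H_\Gamma\ne0$ and normal cone $\sigma$. For a nonempty chain $c$ of proper faces of $\sigma$, let $R_c$ be the quotient of the ring of Remark~\ref{r:flag} by all $x_\tau$ such that $\tau$ is not a proper face of $\sigma$. Put $R_\emptyset=\QQ$. Then $\bA^\Gamma$ is the cohomology of $\bigoplus_cR_c[-\#c]$ with the simplicial coboundary.

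In particular, $\bA^\Delta=\QQ$, and $\bA^\Gamma=0$ if $\dim\sigma$ is $1$ or $2$. If $\sigma$ is the cone over an $n$-gon, then $\bA^\Gamma=\QQ(-1)^{n-3}$, in degree $3$.
\end{cor}

\begin{proof}
In the resolution of Proposition~\ref{p:flag}, only chains of faces of $\sigma$ contribute to $C^\Gamma$. For a chain $c$ of proper faces, let $S_c$ be the fibre of $Q_{c\cup\sigma}$ over a point of $O_\sigma$. On this block $\deg_\Gamma$ is integration over $S_c$, so $A^\Gamma(Q_{c\cup\sigma})=H^*(S_c)$. For $c\ne\emptyset$, the space $A^\Gamma(Q_c)$ is generated by $x_\sigma$, and $\deg_\Gamma(x_\sigma u\cdot x_\sigma v)$ is a fixed positive multiple of $\int_{S_c}x_\sigma uv$. So the pull-back identifies $A^\Gamma(Q_c)$ with $x_\sigma H^*(S_c)$. These spaces and their images form an acyclic subcomplex, and the quotient has the terms $H^*(S_c)/(x_\sigma)=R_c$.

For $\sigma\ne0$ the part of weight $0$ is acyclic, because the proper faces of $\sigma$ have a least element. There are no other weights if $\dim\sigma\le2$. For the cone over an $n$-gon, the only other terms have weight $2$. They are a space of dimension $2n-3$ for $c=(0)$, and a line spanned by $x_\tau$ for each of the $n$ chains $(0,\tau)$ with $\dim\tau=2$. The coboundary between them is surjective, so its kernel has dimension $n-3$.
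\end{proof}

When the cohomology is pure, no differential is needed beyond the first.

\begin{cor}\label{c:qs}
{\rm(i)} Let $\Sigma$ be complete, and suppose that $H^n(X)$ is pure of weight $n$ for all $n$. Take a resolution with all the sets $B$ empty. Then $H^*(X)\cong\bigoplus\bA^\Gamma\otimes H_\Gamma$, where
$$\bA^\Gamma=\ker\Bigl(\bigoplus_{\dim c=0}A^\Gamma(Q_c)\to\bigoplus_{\dim c=1}A^\Gamma(Q_c)\Bigr),$$
and products are computed at each vertex by \eqref{e:prod}.

{\rm(ii)} Let $X'$ be a nonempty quasismooth complete intersection, of arbitrary degrees, in a complete simplicial toric variety. Then the bigraded ring $\bigoplus H^{p,q}(X')$ is isomorphic, not canonically, to the complexification of the ring in {\rm(i)} for a generic $X$ of the same degrees.
\end{cor}

\begin{proof}
(i) A class of total degree $n$ and simplicial degree $p$ has weight $n-p$. So purity leaves only $p=0$.

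(ii) The quasismooth systems of the given degrees form a nonempty Zariski open subset of a vector space. This set is connected and contains a nondegenerate system. Over it we have a proper submersion of orbifolds, whose cohomology rings form a local system underlying a variation of pure Hodge structure. Along a path, the Hodge decompositions give a continuous family of homomorphisms from $U(1)^2$ to the automorphism group of one graded algebra. Nearby homomorphisms from a compact group to a Lie group are conjugate. Hence the bigraded rings are isomorphic.
\end{proof}

\begin{rem}
Three features of Theorem~\ref{t:main} cannot be removed.

First, (i) is false as a statement about mixed Hodge structures if $\gr^W$ is omitted. For a generic cubic curve in $(\CC^*)^2$, the differences of the points at infinity are not all torsion, so $H^1$ does not split. The theorem does not describe such extensions.

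Second, the decomposition by faces fails over $\ZZ$. For a quartic surface, the hyperplane class and its orthogonal complement generate a subgroup of index $4$ in $H^2(X,\ZZ)$.

Third, the complexes in (iii) cannot be replaced by their cohomology. Already for $r=0$ there are smooth toric varieties with nonzero Massey products \cite{bas}.
\end{rem}

\end{document}
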